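# Complete pseudo-Riemannian manifolds with a Killing field and their projective groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeghib's form of the projective Lichnerowicz conjecture predicts that the affine group of a geodesically complete pseudo-Riemannian manifold has finite index in its projective group, unless the manifold is covered by a round sphere. In the first part, we disprove this by an explicit real-analytic metric, in every dimension and every indefinite signature. In the second part, we show that every non-trivial countable subgroup of $\mathbf R$ is the quotient $\mathrm{Proj}/\mathrm{Aff}$ of a smooth complete metric on $\mathbf R^n$, again in every indefinite signature. Both constructions start from the norm of a Killing field on a non-Hausdorff space of orbits. We also give a smooth Riemannian counterexample.

## 1 Introduction

### 1.1 On the projective group of a complete manifold

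A diffeomorphism of a connected pseudo-Riemannian manifold is *projective* if it preserves unparametrized geodesics, and *affine* if it preserves the Levi-Civita connection. This defines two groups $\mathrm{Aff}\subset\mathrm{Proj}$. On the round sphere the second is much larger than the first. The following statement, formulated by Zeghib [Z, Conjecture 1.1], says that this should be exceptional. Throughout, "complete" means geodesically complete.

**Projective Lichnerowicz conjecture.** *If a pseudo-Riemannian manifold is compact, or if it is complete, then $\mathrm{Proj}/\mathrm{Aff}$ is finite, unless the manifold is a finite quotient of a round sphere.*

**Compact versus complete.** The older version of the conjecture concerns only the identity components. It was proved by Matveev for complete Riemannian metrics [M1], by Kiosak and Matveev for complete metrics of dimension and degree of mobility at least three [KM], and by Bolsinov, Matveev and Rosemann for closed Lorentzian manifolds [BMR]. For the full groups, Zeghib settled the compact Riemannian case [Z], and Mounoud the case of Lorentzian tori [Mo].

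The earlier result closest to ours is also due to Mounoud: every orientable non-compact surface of finite type carries a Lorentzian metric with $\mathrm{Proj}/\mathrm{Aff}$ infinite [Mo, Theorem 1.5]. That theorem does not assert completeness.

We show that the conjecture fails for complete manifolds. We make no claim about compact manifolds or about the version for identity components. Signature $(p,q)$ means $p$ positive and $q$ negative squares.

**Theorem 1.1.** *Let $p,q\ge1$ and $n=p+q$, and let $h$ be a scalar product of signature $(p,q-1)$ on $\mathbf R^{n-1}$. Put $D=\sin^2t+e^{2t}\cos^2t$ and*
$$M=\{(t,u,v)\in\mathbf R\times\mathbf R^{n-1}\times\mathbf R:\ 2v\sin t+h(u,u)=1\},$$
$$g=\frac{2\cos t\,dt\,dv+h(du,du)}{D}+\frac{\cos^2t-e^{2t}(1+\cos^2t)}{D^2}\,dt^2 .$$
*Then $(M,g)$ is a connected, real-analytic, complete manifold of signature $(p,q)$. The map $\varphi(t,u,v)=(t+2\pi,u,v)$ is projective, and no power $\varphi^j$ with $j\neq0$ is affine.*

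### 1.2 On the groups which occur

For a compact manifold not covered by a round sphere, Zeghib showed that an infinite $\mathrm{Proj}/\mathrm{Aff}$ would, up to finite index, be a subgroup of $\mathbf R$ [Z, §1]. Among complete manifolds, all the infinite countable subgroups of $\mathbf R$ actually appear, for instance $\mathbf Q$ and the free abelian groups of any countable rank.

**Theorem 1.2.** *Let $p,q\ge1$, and let $A$ be a non-trivial countable subgroup of $\mathbf R$. There is a smooth complete metric of signature $(p,q)$ on $\mathbf R^{p+q}$ for which $\mathrm{Aff}$ is normal in $\mathrm{Proj}$ and $\mathrm{Proj}/\mathrm{Aff}\simeq A$.*

The method comes from Mehidi [Me], who builds on the ribbons and reflections of Bavard and Mounoud [BM]. She encodes a maximal simply connected Lorentzian surface with a Killing field by four data:

- the space of Killing orbits, a generally non-Hausdorff $1$-manifold;
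- a linking structure, which records the ribbons;
- a transverse coordinate $x$;
- the norm $F$ of the field.

She then decides completeness through the quadrature for $x$ along a geodesic, in particular by bounding from below the time needed to cross successive pieces of the orbit space.

We use these data to produce symmetries. There is a projective change of metric which keeps the first two data, applies a homography to $F$, and rescales $dx$ by a function of $F$. We therefore choose orbit spaces with a group of symmetries acting in this way, while keeping every ribbon infinitely long. The projective change goes back to Levi-Civita [LC], and the action of $\mathrm{Proj}$ by homographies is taken from [Z]. As we recall them, Mounoud's examples also rest on translations that transform the norm of a Killing field by a homography.

If one asks neither for analyticity nor for a non-cyclic group, a simpler construction is available, and it includes the definite case.

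**Proposition 1.3.** *For $n\ge2$, the space $\mathbf R^n$ carries a smooth complete Riemannian metric, and a smooth complete globally hyperbolic Lorentzian metric, with $\mathrm{Proj}/\mathrm{Aff}$ infinite.*

The Riemannian example is incompatible with [M2, Theorem 5.2], which asserts that the index is at most two for complete Riemannian manifolds of non-constant curvature. That statement thus needs an additional hypothesis in the non-compact case. We do not use it, and we include a direct check of the example.

Section 2 describes the local models and their projective deformations. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 contains the proof of Proposition 1.3, and shows that its construction has no analytic counterpart.

## 2 Structure of the local models

**Projectively equivalent metrics.** A $g$-self-adjoint field of endomorphisms $L$ is *compatible* with $g$ if, for all vectors $V,W$,
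$$(\nabla_VL)W=g(\Lambda,W)V+g(V,W)\Lambda,\qquad \Lambda=\tfrac12\operatorname{grad}\operatorname{tr}L .$$
The dimension of the space of compatible fields is the *degree of mobility* of $g$. Any other metric can be written uniquely as
$$g[T]=|\det T|^{-1}g(T^{-1}\cdot,\cdot)$$
with $T$ self-adjoint and invertible.

**Fact 2.1** (Sinjukov; see [Z, §3] and [MM, §5]). *The metrics $g$ and $g[T]$ have the same unparametrized geodesics if and only if $T$ is compatible. In that case they have the same connection if and only if $\operatorname{tr}T$ is constant.*

Compatibility is a closed condition, so it is enough to check projective equivalence on a dense open set.

**The deformation.** For $k>0$ put
$$\mu_k(c)=\frac{kc}{1+(k-1)c}.$$
These homographies preserve $[0,1]$, fix its endpoints, and satisfy $\mu_k\circ\mu_l=\mu_{kl}$.

**Lemma 2.2** (Levi-Civita [LC]). *Let $h_0,h_1$ be scalar products on vector spaces $E_0,E_1$, let $\eta=\pm1$, and consider on $I\times E_0\times E_1$ the metric*
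$$g=\eta\,ds^2+f(s)\,h_0+(1-f(s))\,h_1,\qquad 0<f<1 .$$
*If $E_1=0$, the value $f=1$ is allowed. The field $L$ which acts by $f$, $0$, $1$ on the three factors is compatible. For every $k>0$, the metric*
$$g_k=\frac{\eta\,k\,ds^2}{(1+(k-1)f)^2}+\mu_k(f)\,h_0+(1-\mu_k(f))\,h_1$$
*is projectively equivalent to $g$. If $k\ne1$ and $f$ is not constant, it is not affinely equivalent to $g$.*

*Proof.* Let $V,W$ be constant fields tangent to $E_i$, and let $\rho=\pm(f-i)$ be the coefficient of $h_i$. With a dot for $d/ds$,
$$\nabla_V\partial_s=\nabla_{\partial_s}V=\frac{\dot\rho}{2\rho}V,\qquad \nabla_VW=-\eta\frac{\dot\rho}{2\rho}\,g(V,W)\,\partial_s .$$
The other covariant derivatives of coordinate fields vanish. Since $(f-i)\dot\rho/\rho=\dot f$ and $\Lambda=\frac12\eta\dot f\partial_s$, the only non-zero components of $\nabla L$ are
$$(\nabla_VL)\partial_s=\tfrac12\dot fV,\qquad(\nabla_VL)W=g(V,W)\Lambda,\qquad(\nabla_{\partial_s}L)\partial_s=\dot f\,\partial_s .$$
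So $L$ is compatible. The metric $g_k$ is a constant multiple of $g[\mathrm{Id}+(k-1)L]$, and Fact 2.1 applies. ∎

When $\eta=-1$ we use the transverse coordinate $x$ given by $dx=\sqrt f\,ds$, so that the first term of $g$ is $-dx^2/f$. Passing from $g$ to $g_k$ then amounts to the substitution
$$(f,\ dx)\ \longmapsto\ \Big(\mu_k(f),\ k\,(1+(k-1)f)^{-3/2}dx\Big).\tag{2.1}$$

**Ribbons and bands.** A function $f\geq0$ on $\mathbf R$ defines two *ribbons*, namely the plane with one of the metrics
$$\pm2\,dx\,dy+f(x)\,dy^2 .$$
A *band* is the open set lying over a component of $\{f>0\}$. Let $G$ be a primitive of $1/f$ on this component. In the *static coordinates* $(x,Y)$, where $Y=y\pm G(x)$, both metrics become $-dx^2/f+f\,dY^2$.

Two ribbons of opposite signs can therefore be glued along a common band. Up to $y\mapsto-y$, the gluing map is a generic reflection in the sense of [BM]. In the space of orbits of $\partial_y$, the gluing doubles the endpoints of the band.

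## 3 A real-analytic complete example

We keep the notation of Theorem 1.1 and put
$$m=\frac{\cos^2t-e^{2t}(1+\cos^2t)}{D},\qquad f=\frac{\sin^2t}{D},\qquad x=\int_0^te^{r}D(r)^{-3/2}\,dr .$$
Note that $0\le f\le1$. The equation of $M$ is modelled on the quadric which extends the flat slicing of de Sitter space.

### 3.1 The metric and the projective transformation

**Lemma 3.1.** *The manifold $(M,g)$ is connected, real-analytic and of signature $(p,q)$. On the dense open set $\{\sin t\ne0\}$, with $y=u/\sin t$,*
$$g=-\frac{dx^2}{f}+f\,h(dy,dy).\tag{3.1}$$

*Proof.* The differential of $2v\sin t+h(u,u)$ with respect to $(u,v)$ does not vanish on $M$. So $M$ is a closed analytic hypersurface and $t$ is a submersion on it. This submersion is onto, because $h$ takes the value $1$. Over each interval $]j\pi,(j+1)\pi[$ the functions $(t,y)$ are global coordinates, and each point with $t\in\pi\mathbf Z$ lies in the closure of the two adjacent regions. Hence $M$ is connected.

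Substituting $u=y\sin t$ and $2v=1/\sin t-h(y,y)\sin t$ gives
$$2\cos t\,dt\,dv+h(du,du)=\sin^2t\;h(dy,dy)-\cot^2t\,dt^2 .$$
Moreover $m-\cot^2t=-e^{2t}/(D\sin^2t)$. Together these identities give (3.1), which has signature $(p,q)$.

At a point where $\sin t=0$ we have $h(u,u)=1$. The vector $\partial_v$ is tangent to $M$ and null, and $g(\partial_v,\cdot)=\cos t\,dt/D\ne0$. The quotient $\partial_v^\perp/\partial_v$ is the $h$-orthogonal of $u$, with the non-degenerate form $h/D$. So $g$ is non-degenerate there as well. ∎

**Lemma 3.2.** *The map $\varphi$ is projective, and $\varphi^j$ is not affine for $j\neq0$.*

*Proof.* Put $k=e^{-4\pi j}$. Then $y\circ\varphi^j=y$, and
$$D\circ\varphi^j=\sin^2t+k^{-1}e^{2t}\cos^2t=k^{-1}D\,(1+(k-1)f).$$
It follows that $f\circ\varphi^j=\mu_k(f)$ and $(\varphi^j)^*dx=k(1+(k-1)f)^{-3/2}dx$. By (2.1) and (3.1), we have $(\varphi^j)^*g=g_k$ on $\{\sin t\neq0\}$. Now apply Lemma 2.2 with $E_1=0$. ∎

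### 3.2 Completeness

**Lemma 3.3.** *The map $t\mapsto x$ is a diffeomorphism of $\mathbf R$ onto $\mathbf R$.*

*Proof.* Let $t_0>0$ be a zero of $\cos$. On the interval $|t-t_0|\le e^{-t_0}$ we have $D\le1+e^2$, so its $x$-length is at least $c_0=2e^{-1}(1+e^2)^{-3/2}$.

Let now $t_0<0$ be a zero of $\sin$. On the interval $|t-t_0|\le e^{t_0}$ we have $D\le(1+e^2)e^{2t_0}$, so its $x$-length is at least $c_0e^{-t_0}$. Thus both ends of the line have infinite length. ∎

**Proposition 3.4.** *The manifold $(M,g)$ is complete.*

*Proof.* Let $\gamma:[0,\tau_*[\to M$ be a geodesic with $\tau_*<\infty$, and put $\epsilon=g(\gamma',\gamma')$. It suffices to show that $\gamma'$ stays in a compact subset of $TM$. Put
$$P=\frac{u'\sin t-u\,t'\cos t}{D}\in\mathbf R^{n-1}.$$
Where $\sin t\ne0$, this is the Clairaut integral $fy'$ of (3.1). Hence
$$P'=0,\qquad x'^2=h(P,P)-\epsilon f,\qquad x''=-\frac{\epsilon}{2}\,\frac{df}{dx}.$$
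These are identities between continuous functions on $TM$, valid on a dense set, so they hold along every geodesic.

Since $0\le f\le1$, the derivative $x'$ is bounded. By Lemma 3.3, $t$ has a finite limit $t_*$ at $\tau_*$, and $t'$, $t''$ are bounded. If $\sin t_*\ne0$, then $y'=P/f$ is bounded near $\tau_*$ and we are done.

Assume that $\sin t_*=0$, so that $\cos t$ stays away from $0$ near $\tau_*$. We write the Euler–Lagrange equations of the energy in the variables $(t,u,v)$, with a multiplier $\lambda$ for the constraint $v\sin t+\frac12h(u,u)=\frac12$:
$$\Big(\frac{t'\cos t}{D}\Big)'=\lambda\sin t,\qquad\Big(\frac{u'}{D}\Big)'=\lambda u,\qquad\Big(\frac{v'}{D}\Big)'=\lambda v+\frac{B}{\cos t}.\tag{3.2}$$
Here
$$B=-\Big(\frac{m\,t'}{D}\Big)'+\frac{1}{2D}\Big(\frac{dm}{dt}\,t'^2-\epsilon\,\frac{dD}{dt}\Big)$$
depends only on $t,t',t''$ and $\epsilon$, and is therefore bounded.

Differentiating the constraint gives $v\,t'\cos t+v'\sin t+h(u,u')=0$. Divide this by $D$, differentiate again and use (3.2). The coefficient of $\lambda$ is $2v\sin t+h(u,u)=1$, and we obtain
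$$\lambda=-B\tan t-\epsilon+\frac{m\,t'^2}{D}.$$
So $\lambda$ is bounded near $\tau_*$. The last two equations of (3.2) then form a linear system with bounded coefficients for $(u,v,u'/D,v'/D)$, whose solutions are bounded on a finite interval. As $M$ is closed in $\mathbf R^{n+1}$, this concludes the proof. ∎

Lemmas 3.1 and 3.2 and Proposition 3.4 prove Theorem 1.1.

**Remark 3.5.** For $n=2$, the Killing field is $\sin t\,\partial_u-u\,\partial_v$, and its space of orbits is the $t$-line with the points of $\pi\mathbf Z$ doubled. The surface consists of the two ribbons of $f$, glued along all their bands. In this dimension, Lemma 3.3 and the bound $0\le f\le1$ are precisely the input needed for the completeness criterion for universal extensions in [Me, §4.1].

## 4 Complete metrics with a prescribed projective group

Using the exponential map, we regard $A$ as a subgroup of $\mathbf R_{>0}$. It is countably infinite, and we enumerate it bijectively as $A=\{s_j\}_{j\in\mathbf Z}$. In this section $n=p+q$, and $h$ is a scalar product of signature $(p-1,q-1)$ on $\mathbf R^{n-2}$.

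### 4.1 Deformation of a ribbon

**Definition 4.1.** A smooth function $f:\mathbf R\to[0,1[$ is *spaced* if $\{f>0\}$ is a union of bounded open intervals $I_j$, $j\in\mathbf Z$, in increasing order, and any two consecutive ones are separated by a closed interval of length $1$.

We call $f|_{I_j}$ the $j$-th *bump* of $f$. We denote by $R^\pm(f)$ the space $\mathbf R^2\times\mathbf R^{n-2}$ with the metric
$$\pm2\,dx\,dy+f\,dy^2+(1-f)\,h(dz,dz),$$
and we still call it a ribbon. Its *bands* lie over the $I_j$, and its *gaps* lie over the separating closed intervals. In static coordinates $(x,Y,z)$, a band is of the form considered in Lemma 2.2.

For $k>0$ define
$$\psi(x)=\int_0^x(1+(k-1)f)^{-3/2},\qquad U(x)=\int_0^x\frac{1-(1+(k-1)f)^{-1/2}}{kf}.$$
The second integrand is a smooth function of $f$, with value $(k-1)/2k$ at $f=0$. Since $\psi'=1$ on the gaps, $\psi$ is a diffeomorphism of $\mathbf R$, and the function $f_k$ defined by $f_k\circ\psi=\mu_k\circ f$ is spaced. Put
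$$\Phi_k:R^\pm(f)\to R^\pm(f_k),\qquad\Phi_k(x,y,z)=\big(\psi(x),\ y/k\pm U(x),\ z/k\big).$$

**Lemma 4.2.** *On each band, $\Phi_k$ reads $(x,Y,z)\mapsto(\psi(x),\,Y/k+\mathrm{const},\,z/k)$ in static coordinates. The map $\Phi_k$ is projective, and it is not affine if $k\ne1$. Moreover $(f_l)_k=f_{kl}$ and $\Phi_k\circ\Phi_l=\Phi_{kl}$.*

*Proof.* The first assertion is the identity $U'+\psi'/\mu_k(f)=1/(kf)$. By (2.1), the metric pulled back by $\Phi_k$ is then $k^{-2}g_k$ on each band. In the interior of a gap, $\Phi_k$ is an affine map between metrics with constant coefficients. The second assertion now follows from Lemma 2.2 and density.

The maps $\Phi_k\circ\Phi_l$ and $\Phi_{kl}$ both have the form $(\psi(x),\,y/kl\pm U(x),\,z/kl)$ with $\psi(0)=U(0)=0$. Their functions $\psi$ agree, because
$$1+(kl-1)f=(1+(l-1)f)\,(1+(k-1)\mu_l(f)).$$
This also gives $(f_l)_k=f_{kl}$. Their functions $U'$ agree on the bands by the first assertion, and on the gaps because $\frac{k-1}{2k}+\frac{l-1}{2kl}=\frac{kl-1}{2kl}$. ∎

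### 4.2 Gluing the ribbons

Choose a spaced function $f^+$ whose bumps are all translates of one bump. We require this bump to have maximum $1/2$, attained on a non-trivial interval. Let $f^-$ be a spaced function whose $j$-th bump is a translate of the $j$-th bump of $f^+_{s_j}$. For $k\in A$ put $R_k^\pm=R^\pm(f^\pm_k)$.

The $j$-th bands of $R_1^-$ and $R^+_{s_j}$ carry the same bump. Let $\iota_{1,j}$ be an isometry from the first to the second which is a translation of $(x,Y)$ in static coordinates. Put
$$\iota_{k,j}=\Phi_k\circ\iota_{1,j}\circ\Phi_k^{-1}.$$
This sends the $j$-th band of $R_k^-$ onto the $j$-th band of $R^+_{ks_j}$. By Lemma 4.2, and because $\psi'$ depends only on the value of $f$, it is again an isometry given by a translation of $(x,Y)$.

Let $(N,g)$ be the result of gluing all the ribbons $R^\pm_k$, $k\in A$, by all the maps $\iota_{k,j}$. Each band now belongs to exactly two ribbons, of opposite signs. Any two ribbons of opposite signs share exactly one band, and distinct ribbons of the same sign are disjoint.

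**Lemma 4.3.** *The space $N$ is a connected Hausdorff manifold, with universal cover $\mathbf R^n$. The maps $\Phi_k$, $k\in A$, induce projective transformations of $N$.*

*Proof.* The space $N$ is connected and is covered by countably many charts. Suppose two distinct points cannot be separated. Then they lie in ribbons of opposite signs, and a sequence of the common band converges to both. Along this sequence $x$ tends to an endpoint of the band, and the $y$-coordinates of both ribbons stay bounded. But these coordinates differ by $\pm2G+\mathrm{const}$, and $G$ tends to infinity at such an endpoint, since $f$ is smooth and vanishes there. This is a contradiction.

The gluing does not involve $z$, so $N=X\times\mathbf R^{n-2}$ for a non-compact surface $X$. The universal cover of $X$ is the plane. Finally, $\Phi_k$ sends $R_l^\pm$ to $R^\pm_{kl}$, and $\Phi_k\circ\iota_{l,j}=\iota_{kl,j}\circ\Phi_k$. ∎

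The Killing fields $\partial_y$ and $\partial_{z^i}$ are globally defined on $N$. We write $F=g(\partial_y,\partial_y)$.

### 4.3 Completeness

**Proposition 4.4.** *The manifold $(N,g)$ is complete.*

*Proof.* Let $\gamma:[0,\tau_*[\to N$ be a geodesic with $\tau_*<\infty$, and put $\epsilon=g(\gamma',\gamma')$. In a ribbon of sign $\pm$, the quantities
$$C=\pm x'+fy',\qquad Z=(1-f)z'$$
are conserved. They do not depend on the ribbon. We have
$$\epsilon=y'\,(C\pm x')+(1-f)\,h(z',z').\tag{4.1}$$
Multiplying by $f$ gives
$$x'^2=\Omega(x):=C^2-\epsilon f+\frac{f}{1-f}\,h(Z,Z),\qquad x''=\frac12\,\frac{d\Omega}{dx}.\tag{4.2}$$
The second equation follows from the first where $x'\ne0$, and then everywhere by density in $TN$.

On a gap, $f$ and its derivative vanish, so geodesics there are straight lines in $(x,y,z)$ with $|x'|=|C|$. If $C=0$ and $\gamma$ meets a gap, it stays in it. If $C\neq0$, each passage through a gap takes time $1/|C|$. Hence $\gamma$ makes only finitely many such passages, and near $\tau_*$ it lies in a single gap or in a single band. In the first case it extends.

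Suppose it lies in a band. There $f$ is bounded away from $1$, so $z'$ is bounded and, by (4.2), $x$ and $x'$ have limits $x_*$ and $x_*'$. If $f(x_*)>0$, then $y'$ is bounded and $\gamma$ extends.

If $f(x_*)=0$, then $x_*'^2=C^2$. The case $C=0$ is impossible, since the solution of (4.2) would reach an equilibrium in finite time. So $x_*'=\pm C\ne0$ for one choice of sign. Of the two ribbons containing the band, take the one with that sign. In it $C\pm x'$ tends to $2C$, so $y'$ is bounded by (4.1). Thus $\gamma$ extends in this ribbon. ∎

### 4.4 The projective group

We now work on the universal cover $\widetilde N\simeq\mathbf R^n$, which is complete, and we choose lifts $\varphi_k$ of the maps $\Phi_k$. Define $L$ on each ribbon by
$$g(L\cdot,\cdot)=-dx^2+(1-f)\,h(dz,dz).$$
This field is globally defined. It is compatible on the bands by Lemma 2.2, and parallel on the gaps. Its eigenvalues are $0$, $F$, and $1$ repeated $n-2$ times.

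**Lemma 4.5.** *Every compatible field on $\widetilde N$ is a linear combination of $\mathrm{Id}$ and $L$.*

*Proof.* For $n\ge3$ we use [KM, Theorem 1]:

> Let $g$ be a complete metric of dimension at least $3$ and degree of mobility at least $3$, no constant multiple of which is Riemannian of constant positive curvature. Then every complete metric projectively equivalent to $g$ is affinely equivalent to it.

For $k\neq1$, the metric $\varphi_k^*g$ is complete, and is projectively but not affinely equivalent to $g$. So the degree of mobility is $2$.

Let $n=2$. If $T$ is compatible, then $\operatorname{tr}T\cdot g(\gamma',\gamma')-g(T\gamma',\gamma')$ is constant along geodesics, and this quadratic integral determines $T$. It is therefore enough to show that the space $\mathcal Q$ of quadratic integrals has dimension $2$.

An element of $\mathcal Q$ is determined by its restriction to any open set, and in a flat gap its coefficients are polynomials in $(x,y)$. Hence $\partial_y$ acts nilpotently on $\mathcal Q$.

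In a ribbon of sign $+$, with momenta $(\xi,C)$ dual to $(x,y)$, the Hamiltonian is $H=\xi C-\frac12f\xi^2$. For constants $\alpha,\beta$, the function
$$Q=y\,(2\alpha H+\beta C^2)+q_2(x)\,\xi^2+q_1(x)\,\xi C+q_0(x)\,C^2$$
is an integral if and only if
$$q_0'=0,\qquad q_1'=-\beta,\qquad 2\alpha+q_2'-fq_1'+\tfrac12f'q_1=0,\qquad \alpha f+fq_2'-f'q_2=0 .$$
Here primes denote $d/dx$.

If $\alpha=\beta=0$, then $q_0$ and $q_1$ are constant, and $q_2=-\frac12q_1f$ because $f$ is not constant. So the kernel of $\partial_y$ on $\mathcal Q$ is spanned by $H$ and $C^2$.

If $\mathcal Q$ were larger, nilpotency would give an integral $Q$ with $\partial_yQ=2\alpha H+\beta C^2\ne0$. On an interval where $f$ equals a constant $c>0$, the equations above give $q_2'=-\alpha$, and then $\alpha+\beta c=0$. In $R^+_k$ this applies to $c=\mu_k(1/2)$. Two different values of $k$ force $\alpha=\beta=0$, a contradiction. ∎

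*Proof of Theorem 1.2.* Let $\varphi$ be a projective transformation of $\widetilde N$. By Lemma 4.5,
$$\varphi^*g=g[T],\qquad\varphi^*\big(g[\mathrm{Id}+L]\big)=g[T'],$$
where $T$ and $T'$ are linear combinations of $\mathrm{Id}$ and $L$. Since $g[T']=(g[T])[T'T^{-1}]$, naturality gives $\mathrm{Id}+\varphi^*L=T'T^{-1}$.

So $\varphi^*L=\mu_\varphi(L)$ for a unique real homography $\mu_\varphi$, which has no pole on the spectrum of $L$. The map $\varphi\mapsto\mu_\varphi$ is a homomorphism. By Fact 2.1, $\varphi$ is affine if and only if $T$ is a multiple of $\mathrm{Id}$, that is, if and only if $\mu_\varphi$ fixes $\infty$.

The maxima of $F$ on the bands are the numbers $\mu_l(1/2)$, $l\in A$, and they accumulate at $1$. So the set of all eigenvalues of $L$ is $[0,1[$ if $n=2$, and $[0,1]$ if $n\geq3$. The homography $\mu_\varphi$ preserves this set. It also fixes $0$, since $0$ is the only number which is an eigenvalue at every point with non-constant multiplicity. Therefore $\mu_\varphi=\mu_k$ for some $k>0$, and $F\circ\varphi=\mu_k\circ F$.

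It follows that $\varphi$ permutes the components of $\{F>0\}$, and that $\mu_k$ preserves the set $\{\mu_l(1/2):l\in A\}$. Hence $k\in A$. Conversely, every $k\in A$ is obtained from $\varphi_k$. Finally, $\mu_k$ fixes $\infty$ only for $k=1$. Thus $\varphi\mapsto k$ is a homomorphism of $\mathrm{Proj}$ onto $A$ with kernel $\mathrm{Aff}$. ∎

## 5 Examples and non-examples

In this section the Killing fields of the fibre have no degenerate orbits, and the space of orbits is a line.

**Example 5.1 (Proof of Proposition 1.3).** Let $b:[0,1]\to\,]0,1]$ be smooth, non-constant, and equal to $1$ near both endpoints. For $r\in[j,j+1]$, $j\in\mathbf Z$, put
$$f(r)=\mu_{2^j}\big(b(r-j)\big),\qquad ds=\frac{2^j\,dr}{1+(2^j-1)\,b(r-j)}.$$
Near each integer, $f=1$ and $ds=dr$. So these data are smooth, and $s$ ranges over all of $\mathbf R$. On $\mathbf R\times\mathbf R^{n-1}$ consider
$$g=\eta\,ds^2+f\,|dy|^2,\qquad\varphi(r,y)=(r+1,\sqrt2\,y).$$
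We have $f\circ\varphi=\mu_2(f)$ and $\varphi^*ds=2\,ds/(1+f)$. Hence $(\varphi^j)^*g=2^jg_{2^j}$. By Lemma 2.2, $\varphi$ is projective and no non-zero power of it is affine.

For $n=2$ and $\eta=1$ this can be seen directly. The unit-speed geodesic with Clairaut constant $C\neq0$ satisfies
$$(ds/dy)^2=f\,(f-C^2)/C^2,$$
and $\varphi$ carries this equation to the same equation with $C^2$ replaced by $\mu_2(C^2)$. On the geodesics $y=\mathrm{const}$, the map $\varphi^j$ with $j\ne0$ does not act affinely on the arclength $s$.

Along any geodesic, $P=fy'$ is constant and $\eta s'^2=\epsilon-|P|^2/f$. The intervals around the integers on which $f=1$ all have the same length, and the geodesic crosses them at a fixed speed. So $s$ stays bounded in finite time. Then $f$ stays away from $0$, and $s'$ and $y'$ are bounded. Thus $g$ is complete. It is Riemannian for $\eta=1$. For $\eta=-1$ it is a warped product over the time line with a complete Riemannian fibre, and hence is globally hyperbolic. ∎

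**Example 5.2 (No analytic metric of this form).** Let $f:\mathbf R\to\,]0,1]$ be analytic and non-constant, and let $k>1$ and $c>0$. We claim that no diffeomorphism $\psi$ of the $s$-line satisfies
$$f\circ\psi=\mu_k\circ f,\qquad\psi'=\frac{c}{1+(k-1)f}.$$
Such a map would have $(\psi^j)'=c^j/(1-f+k^jf)$ for all $j\in\mathbf Z$.

Suppose first that $\psi$ has no fixed point, and let $J$ be a compact fundamental interval. The lengths $|\psi^j(J)|$ must have infinite sum both over $j>0$ and over $j<0$. The first condition forces $c\ge k$. On the other hand,
$$1-f+k^jf\ge(1-f)^\delta(k^jf)^{1-\delta},$$
and $(1-f)^{-\delta}$ is integrable on $J$ for small $\delta>0$, by analyticity. So $|\psi^j(J)|=O(k^{j\delta})$ as $j\to-\infty$, which contradicts the second condition.

Suppose now that $\psi(s_0)=s_0$. Then $1-f$ vanishes at $s_0$, to some even order $2d$, and the equations give $\psi'(s_0)=c/k=k^{-1/2d}$. In particular $1<c<k$. Every fixed point is then attracting, so $s_0$ is the only one and it attracts the whole line. Hence $f<1$ away from $s_0$, since otherwise the zeros of $1-f$ would accumulate at $s_0$. For a compact fundamental interval $J$ of $]s_0,\infty[$ we get $|\psi^j(J)|=O(c^j)$ as $j\to-\infty$. This contradicts the infinite length of the half-line.

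Thus the zeros of $f$ in Theorem 1.1, and the passage through them, cannot be dispensed with in an analytic construction of this kind.
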